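\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\supp}{\mathrm{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Free Functional Inequalities on the Circle beyond Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Popescu's three conjectures on the constants in the free transportation, Log-Sobolev and HWI inequalities on the circle. The transportation conjecture is true. The other two are false: for the Haar measure the best Log-Sobolev constant lies between $0.45$ and $0.458$, rather than being $1/2$, and the best HWI constant is smaller still.

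We also remove the convexity assumption. For a $C^2$ potential whose equilibrium measure has full support, each of the Poincar\'e, transportation and Log-Sobolev inequalities holds if and only if the equilibrium density has no zero. The condition $Q''\ge-\kappa$ guarantees these inequalities exactly when $\kappa\le 1/(2\log 2)$.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, the Bakry--\'Emery curvature condition yields the HWI, Log-Sobolev, transportation and Poincar\'e inequalities, and each of these implies the next \cite{OV}. In free probability the logarithmic energy takes the place of the entropy. For uniformly convex potentials on the line, the corresponding inequalities were obtained in \cite{BV,Biane,HPU1,LP}, with constants which are sharp for the semicircular law.

On the unit circle $\T$, with Haar measure $\alpha$, the energy of a probability measure $\mu$ in a continuous potential $Q$ is
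\[
E_Q(\mu)=\int Q\,d\mu-\iint\log|z-w|\,\mu(dz)\mu(dw).
\]
Its unique minimizer is the equilibrium measure $\mu_Q$. The relative free entropy and, for $Q$ of class $C^1$, the relative free Fisher information are
\[
D_Q(\mu)=E_Q(\mu)-E_Q(\mu_Q),\qquad
I_Q(\mu)=\int(H\mu-Q')^2d\mu-\Big(\int Q'd\mu\Big)^2,
\]
where $H\mu(x)=p.v.\int\cot\frac{x-y}{2}\,\mu(dy)$. With the normalizations of Popescu \cite{P}, the four inequalities read
\begin{gather}
\rho\,\W_2^2(\mu,\mu_Q)\le D_Q(\mu),\tag{$T(\rho)$}\\
D_Q(\mu)\le\frac1{4\rho}I_Q(\mu),\tag{$LSI(\rho)$}\\
D_Q(\mu)\le\sqrt{I_Q(\mu)}\,\W_2(\mu,\mu_Q)-\rho\,\W_2^2(\mu,\mu_Q),\tag{$HWI(\rho)$}\\
2\rho\iint\Big|\frac{\phi(z)-\phi(w)}{z-w}\Big|^2\alpha(dz)\alpha(dw)\le\Var_{\mu_Q}(\phi').\tag{$P(\rho)$}
\end{gather}
They are required for all $\mu$ with a smooth density and all smooth $\phi$. The distance $\W_2$, recalled in Section~\ref{S:W}, dominates the usual Wasserstein distance $W_2$.

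Suppose that $Q''\ge\rho-1/2$ with $\rho>0$. Hiai, Petz and Ueda \cite{HPU1,HPU2} used random matrices in $SU(n)$ to prove $LSI(\rho/2)$, and $T(\rho/2)$ for the distance $W_2$. Popescu \cite{P} introduced $\W_2$ and proved $T(\rho/2)$, $LSI(\rho/2)$, $HWI(\rho/2)$ and $P(\rho)$. For $Q\equiv0$, where $\rho=1/2$, he showed that the constant $1/4$ in the first two inequalities can be increased by an unspecified amount. He conjectured that $T(\rho)$ holds, and also $LSI(\rho)$ and $HWI(\rho)$, at least for $Q\equiv0$; see the introduction, Conjectures~1 and~2 and Remark~1 of \cite{P}. We know of no later improvement of these constants. Without convexity, there are transportation inequalities for distances of order one \cite{MM,P}, and a Log-Sobolev inequality for a different Fisher information \cite[Section 10]{P}.

Our starting point is that the relevant quantity is the minimum of the equilibrium density. We show that
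\begin{equation}\label{i:T}
\mu_Q\ge m\alpha\quad\Longrightarrow\quad T(m/2),
\end{equation}
and that $m/2$ is the best constant for every $m\in(0,1]$ (Theorem~\ref{t:T}). Since $Q''\ge\rho-1/2$ forces $\mu_Q\ge2\rho\,\alpha$, this proves the transportation conjecture for all potentials.

The other two conjectures fail. If $\rho_L$ and $\rho_H$ are the largest constants in the Log-Sobolev and HWI inequalities for $Q\equiv0$, then by Theorems~\ref{t:Haar} and~\ref{t:HWI}
\begin{equation}\label{i:Haar}
0.45\le\rho_L<0.458,\qquad 0.4375\le\rho_H<\rho_L.
\end{equation}
So the hierarchy of the HWI, Log-Sobolev and transportation constants is already strict for the Haar measure. For a general $C^1$ potential we prove in Theorem~\ref{t:LSI} that
\begin{equation}\label{i:LSI}
\mu_Q\ge m\alpha\quad\Longrightarrow\quad
LSI\Big(\frac{m}{\rho_L^{-1}+8\log\big(1+\frac{3L}{10m}\big)}\Big),
\qquad L=\Big\|\frac{d\mu_Q}{d\alpha}-m\Big\|_{L^2(\alpha)}.
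\end{equation}
The difficulty here is that $I_Q(\mu)$ is an integral against $\mu$, which may vanish on a large set. We overcome it with a subharmonic function, in the spirit of Pichorides' work on conjugate functions \cite{Pi}. The kernel matters: for Riesz kernels less singular than the Coulomb kernel, the analogous inequality on the torus fails for every bounded, uniformly positive reference density \cite{RSW}.

Conversely, positivity cannot be dropped. If $Q$ is $C^2$ and $\mu_Q$ has full support, a single zero of the density destroys the Poincar\'e, transportation and Log-Sobolev inequalities (Theorem~\ref{t:eq}). In particular, the free Poincar\'e inequality implies the free Log-Sobolev inequality for $C^2$ potentials, with some constant. Under the assumption $Q''\ge-\kappa$, the range $\kappa<1/2$ of \cite{HPU1,HPU2,P} extends to the optimal range $\kappa\le1/(2\log2)$, and the transportation and Log-Sobolev constants improve for every $\kappa<1/2$ (Theorem~\ref{t:conv}).

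Sections~\ref{S:prel}--\ref{S:W} prepare the Fourier description of the energy and of the distance. Sections~\ref{S:T}, \ref{S:LSI} and~\ref{S:HWI} treat the three inequalities in turn. Section~\ref{S:eq} proves the converse, Section~\ref{S:conv} returns to convexity assumptions, and Section~\ref{S:open} lists what we have not been able to decide.

\section{Preliminaries}\label{S:prel}

We identify $\T$ with $\R/2\pi\mathbb Z$. Densities, convolutions, Fourier coefficients and the norms $\|\cdot\|_p$ refer to $\alpha=dx/2\pi$, and $t_\pm=\max(\pm t,0)$. For a real function or measure $f$ put
\[
A_j(f)=\sum_{n\ne0}\frac{|\hat f(n)|^2}{|n|^j}\quad(j=0,1,2),\qquad \|f\|_*=A_1(f)^{1/2}.
\]
The seminorm $\|\cdot\|_*$ vanishes on constants. As in \cite[Section 3]{P}, $\E$ is the convolution with
\[
-2\log|2\sin(x/2)|=\sum_{n\ne0}\frac{e^{inx}}{|n|},
\]
and we have
\begin{equation}\label{e:four}
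E_Q(\mu)=\int Q\,d\mu+\frac12\|\mu\|_*^2,\qquad
\iint\Big|\frac{\phi(z)-\phi(w)}{z-w}\Big|^2\alpha(dz)\alpha(dw)=\sum_n|n||\hat\phi(n)|^2.
\end{equation}

The operator $H$ is the conjugation operator, with multiplier $-i\,\mathrm{sign}(n)$. It is bounded on $L^p$ for $1<p<\infty$, and $(\E f)'=-Hf$. If $u=1+f$ is a probability density in $L^3$, then $u+iHu$ extends holomorphically to the disc with value $1$ at the origin. Taking the means of its square and its cube gives $\int uHu\,d\alpha=0$ and Voiculescu's formula \cite[Corollary 8.8]{V}
\begin{equation}\label{e:cube}
I_0(u\alpha)=\frac13\Big(\int u^3d\alpha-1\Big)=\int\Big(f^2+\frac{f^3}{3}\Big)d\alpha\ge\frac23A_0(f).
\end{equation}

The next lemma is a weak form of the logarithmic Hardy--Littlewood--Sobolev inequality (compare \cite{Bl}). It has a short direct proof.

\begin{lemma}\label{l:q}
If $q\ge0$ belongs to $L^2$ and $\delta=\int q\,d\alpha>0$, then $\|q\|_*^2\le4\delta^2\log(\|q\|_2/\delta)$.
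\end{lemma}

\begin{proof}
Put $a_n=|\hat q(n)|^2/\delta^2\le1$ and $S_n=1+2(a_1+\dots+a_n)\le2n+1$. Then
\[
\log\frac{S_n}{S_{n-1}}\ge\frac{2(S_n-S_{n-1})}{S_n+S_{n-1}}\ge\frac{a_n}{n}.
\]
Sum over $n\ge1$, and use $S_n\to\|q\|_2^2/\delta^2$ and $\|q\|_*^2=2\delta^2\sum a_n/n$.
\end{proof}

Several examples will use the following bumps. Fix a smooth probability density $\eta$ supported in $[-1/2,1/2]$, and let $\eta_\ell(x)=\ell^{-1}\eta(x/\ell)$, $0<\ell\le1$, be its rescaling to $[-\ell/2,\ell/2]$. With $C$ independent of $\ell$,
\begin{equation}\label{e:bump}
2\log\frac1\ell\le\|\eta_\ell\|_*^2\le2\log\frac C\ell,\qquad
|H\eta_\ell(x)|\le\frac{C}{\max(|x|,\ell)}\quad(|x|\le\pi).
\end{equation}
The lower bound holds because the support has diameter at most $\ell$, and the upper bound is Lemma~\ref{l:q}. For the last estimate, bound the kernel of $H$ when $|x|\ge\ell$, and use its oddness together with $|\eta_\ell'|\le C\ell^{-2}$ when $|x|<\ell$.

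\section{The equilibrium measure}\label{S:equil}

\begin{lemma}\label{l:eq}
Let $Q$ be continuous and $\nu=\mu_Q$.
\begin{enumerate}
\item If $\mu$ has finite energy, then $D_Q(\mu)\ge\frac12\|\mu-\nu\|_*^2$, with equality if $\supp\,\nu=\T$.
\item If $Q$ is $C^1$ and $\supp\,\nu=\T$, then $\nu$ has the density $v=1-HQ'$, which lies in $L^p$ for all $p<\infty$. For $\mu=u\alpha$ with $u\in L^3$,
\begin{equation}\label{e:var}
I_Q(\mu)=\min_{c\in\R}\int u\,\big(H(u-v)-c\big)^2d\alpha.
\end{equation}
If $Q$ is $C^2$, then $v=1+\E Q''$ is continuous.
\item If $v$ is a continuous probability density and $Q+\E v$ is constant, then $\nu=v\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For probability measures $\mu,\nu$ of finite energy,
\[
E_Q(\mu)-E_Q(\nu)=\int(Q+\E\nu)\,d(\mu-\nu)+\frac12\|\mu-\nu\|_*^2.
\]
This gives (3). By \cite[Theorem I.1.3]{ST}, there is a constant $C$ such that $Q+\E\mu_Q\ge C$ quasi-everywhere, with equality quasi-everywhere on $\supp\,\mu_Q$. Measures of finite energy do not charge the exceptional sets, and (1) follows.

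In the case of full support, $Q+\E\nu=C$ almost everywhere, so $\hat\nu(n)=-|n|\hat Q(n)$ for $n\ne0$. This yields both formulas for $v$, and $Hv=Q'$. Since $\int uHu\,d\alpha=0$, the quantity $I_Q(\mu)$ is the variance of $Hu-Q'$ under $\mu$, which is \eqref{e:var}.
\end{proof}

Set $\kappa_c=1/(2\log2)=0.7213\ldots$. The bound $v\ge m$ below is \cite[Corollary 2]{P}. We also need an estimate from above.

\begin{proposition}\label{p:v}
Let $Q$ be $C^2$ with $Q''\ge-\kappa$, where $0\le\kappa\le\kappa_c$, and put $m=1-2\kappa\log2$. Then $\mu_Q$ has a continuous, strictly positive density $v$, and
\[
v\ge m,\qquad \frac3{10}\|v-m\|_2\le\frac{1-m}{2}.
\]
\end{proposition}

\begin{proof}
The function $K(x)=-2\log|\sin(x/2)|$ is positive almost everywhere, and differs from the kernel of $\E$ by the constant $2\log2$. Hence
\[
v:=1+\E Q''=m+K*(Q''+\kappa),
\]
where $Q''+\kappa$ is non-negative and has mean $\kappa$. Thus $v\ge m$, strictly if $\kappa>0$, and $v\equiv1$ if $\kappa=0$. As $Q+\E v$ is constant, $v$ is the equilibrium density. Finally $\|v-m\|_2\le\kappa\|K\|_2$, and $\|K\|_2=(\pi^2/3+4\log^22)^{1/2}<2.3<\frac{10}{3}\log2$.
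\end{proof}

\section{The modified Wasserstein distance and Fourier coefficients}\label{S:W}

Popescu defines $\W_2(\mu,\nu)$ as the supremum of $W_2(\bar\mu,\bar\nu)$ over lifts $\bar\mu,\bar\nu$ to intervals of length $2\pi$ which have equal means. We use the following facts from \cite[Proposition 5]{P}. One always has $W_2\le\W_2$. If $\mu$ and $\nu$ have no atoms, then there is an interval $J$ of length $2\pi$ on which their lifts have equal means, and $\W_2(\mu,\nu)=W_2(\bar\mu,\bar\nu)$ for these lifts.

\begin{proposition}\label{p:W}
Let $\mu,\nu$ be probability measures without atoms, with $\nu\ge m\alpha$ for some $m>0$. Then
\[
m\,\W_2^2(\mu,\nu)\le A_2(\mu-\nu).
\]
If also $\nu\le M\alpha$, then $A_2(\mu-\nu)\le M\,\W_2^2(\mu,\nu)$. In particular, $\W_2^2(\mu,\alpha)=A_2(\mu)$.
\end{proposition}

For $W_2$, the last identity is due to Graham \cite[Remark 7]{G}, and the first inequality with $m/4$ in place of $m$ follows from the work of Peyre \cite{Pe}.

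\begin{proof}
Let $F,G$ be the distribution functions of the lifts to $J$. The function $2\pi(F-G)$ vanishes at both ends of $J$, and it has mean zero because the lifts have equal means. Its $n$-th Fourier coefficient is $(\hat\mu(n)-\hat\nu(n))/(in)$ for $n\ne0$. Therefore $A_2(\mu-\nu)=2\pi\int_J(F-G)^2dx$.

Let $\Omega\subset J\times(0,1)$ be the symmetric difference of the sets $\{s\le F(x)\}$ and $\{s\le G(x)\}$. Its vertical sections have endpoints $F(x)$ and $G(x)$, and its horizontal sections have endpoints $F^{-1}(s)$ and $G^{-1}(s)$. Thus
\begin{align*}
\int_J(F-G)^2dx&=\iint_\Omega2|G(x)-s|\,dx\,ds,\\
\W_2^2(\mu,\nu)=\int_0^1(F^{-1}-G^{-1})^2ds&=\iint_\Omega2|x-G^{-1}(s)|\,dx\,ds.
\end{align*}
Now $|G(x)-s|$ is the $\bar\nu$-measure of the interval between $x$ and $G^{-1}(s)$. It is at least $\frac m{2\pi}|x-G^{-1}(s)|$, and at most $\frac M{2\pi}|x-G^{-1}(s)|$ if $\nu\le M\alpha$.
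\end{proof}

\section{Transportation inequality}\label{S:T}

\begin{theorem}\label{t:T}
Let $0<m\le1$, and let $Q$ be a continuous potential with $\mu_Q\ge m\alpha$. Then, for every $\mu$ of finite energy,
\begin{equation}\label{e:T}
\frac m2\,\W_2^2(\mu,\mu_Q)\le D_Q(\mu).
\end{equation}
For each $m$, no larger constant is valid for all such $Q$, even with $W_2$ in place of $\W_2$. For $Q\equiv0$ and $m=1$, equality holds exactly when $\mu=(1+a\cos(x-x_0))\alpha$ with $0\le a\le1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:W} and Lemma~\ref{l:eq},
\[
m\,\W_2^2(\mu,\mu_Q)\le A_2(\mu-\mu_Q)\le A_1(\mu-\mu_Q)\le2D_Q(\mu).
\]
For $Q\equiv0$ and $m=1$ the outer inequalities are equalities. The middle one is an equality if and only if $\hat\mu(n)=0$ for $|n|\ge2$.

For sharpness, take $v=m+(1-m)\eta_\ell$ and $Q=-\E v$, so that $\mu_Q=v\alpha$. Suppose that $\rho W_2^2(\cdot,\mu_Q)\le D_Q$ with $\rho>0$. For $0<s<m$, the measure $\mu_s=(v+s\cos x)\alpha$ has $D_Q(\mu_s)=s^2/4$, so $w_s:=W_2(\mu_s,\mu_Q)\le s/(2\sqrt\rho)$. Taylor's formula along an optimal coupling gives
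\[
\frac s2=\int\cos x\,d(\mu_s-\mu_Q)\le\Big(\int\sin^2x\,d\mu_Q\Big)^{1/2}w_s+\frac{w_s^2}{2}.
\]
Letting $s\to0$, we find $\rho\le\int\sin^2x\,d\mu_Q\le m/2+\ell^2/4$, and $\ell$ is arbitrary.
\end{proof}

\section{Log-Sobolev inequality}\label{S:LSI}

\subsection{The Haar measure}

By \eqref{e:four} and \eqref{e:cube},
\begin{equation}\label{e:rhoL}
2\rho_L=\inf\frac{\frac13\big(\int u^3d\alpha-1\big)}{\|u\|_*^2},
\end{equation}
where $u\not\equiv1$ runs over smooth probability densities or, equivalently, over those in $L^3$. Consider
\[
u=1+\frac45\cos x-\frac15\cos2x=\frac25(1+\cos x)(3-\cos x)\ge0.
\]
Here $\int(u-1)^2d\alpha=0.34$ and $\int(u-1)^3d\alpha=-0.096$, so
\[
I_0(u\alpha)=0.308<0.33=2D_0(u\alpha).
\]
Hence $LSI(1/2)$ is false. A resonance of this kind between Fourier modes is a known source of discontinuous phase transitions in aggregation-diffusion models \cite{CG}. The next theorem locates $\rho_L$ to within two percent.

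\begin{theorem}\label{t:Haar}
We have $9/20\le\rho_L<0.458$.
\end{theorem}

\begin{proof}
\emph{The upper bound.} Let $\mu$ be the semicircular law of variance $\sigma^2=8/5$. It is supported inside $(-\pi,\pi)$ and has density $\sigma^{-2}\sqrt{(4\sigma^2-x^2)_+}$ with respect to $\alpha$. By \eqref{e:cube}, $I_0(\mu)=\sigma^{-2}-1/3=7/24$. For $0<|d|<2\pi$,
\[
-\log|2\sin(d/2)|=-\log|d|+\sum_{j\ge1}\frac{\zeta(2j)}{j(2\pi)^{2j}}\,d^{2j}.
\]
We integrate this with $d=x-y$ against $\mu\otimes\mu$. The logarithm contributes $\frac14-\log\sigma$, and the moments of $d/\sigma$ of orders $2,4,6,8,10$ are $2,10,70,588,5544$. Dropping the remaining positive terms,
\[
D_0(\mu)\ge\frac14-\log\sigma+\frac{\sigma^2}{12}+\frac{\sigma^4}{288}+\frac{\sigma^6}{2592}+\frac{7\sigma^8}{115200}+\frac{\sigma^{10}}{86400}>0.1593.
\]
Thus $\rho_L\le I_0(\mu)/(4D_0(\mu))<0.458$.

\emph{The lower bound: reduction to one Fourier coefficient.} Let $u=1+f$ be a smooth probability density. After a rotation, $r:=\int u\cos x\,d\alpha=|\hat u(1)|\in[0,1]$. Using $1/|n|\le1/2$ for $|n|\ge2$, we get $\|u\|_*^2\le r^2+\frac12\int f^2d\alpha$. So it is enough to prove
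\begin{equation}\label{e:goal}
\int\varphi(f)\,d\alpha\ge\frac9{10}r^2,\qquad\text{where }\varphi(t)=\frac{11}{20}t^2+\frac13t^3.
\end{equation}
Put $s=9r/5\in[0,1.8]$, $\epsilon=9/40$ and $h(w)=\frac13w(w-3\epsilon)^2$. Then
\[
h'(w)=(w-2\epsilon)^2-\epsilon^2,\qquad h(1+t)=h(1)+h'(1)t+\varphi(t),
\]
with $h(1)=169/4800$ and $h'(1)=403/1600>1/4$. The function $h$ is non-negative on $[0,\infty)$, has a double zero at $3\epsilon$, and is convex to the right of that point. Hence $h^*(y)=\sup_{w\ge0}(wy-h(w))$ vanishes for $y\le0$. For $y>0$ the supremum is attained at $w=2\epsilon+\sqrt{y+\epsilon^2}>3\epsilon$, and
\begin{equation}\label{e:hstar}
h^*(y)=2\epsilon y+\frac23\big((y+\epsilon^2)^{3/2}-\epsilon^3\big).
\end{equation}

\emph{The case $s\le1/4$.} Let $\varphi^*(y)=\sup_{t\ge-1}(ty-\varphi(t))$. For $y\ge0$ only $t\ge0$ matters, so $\varphi^*(y)\le\frac5{11}y^2$. For $-1/4\le y<0$ we have $y+h'(1)>0$, so the supremum is attained at some $t>3\epsilon-1=-13/40$. There $\varphi(t)\ge\frac25t^2$, and hence $\varphi^*(y)\le\frac58y^2$. Therefore
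\[
sr-\int\varphi(f)\,d\alpha\le\int\varphi^*(s\cos x)\,d\alpha\le\frac{s^2}{4}\Big(\frac5{11}+\frac58\Big)\le\frac5{18}s^2,
\]
which is \eqref{e:goal}.

\emph{The case $s>1/4$.} For $B>0$ and $0<a<\pi$, integrate $h(u)\ge uy-h^*(y)$ with $y=B(\cos x-\cos a)$. This gives
\begin{equation}\label{e:dual}
\int\varphi(f)\,d\alpha\ge Br-h(1)-B\cos a-\frac1\pi\int_0^ah^*\big(B(\cos x-\cos a)\big)\,dx.
\end{equation}
By \eqref{e:hstar}, the only term which is not elementary is the integral of $z^{3/2}$, where $z=\epsilon^2+B(\cos x-\cos a)$. Put
\[
t=\sin(x/2),\qquad\tau=\sin(a/2),\qquad\beta=2B(1-\tau^2)-\epsilon^2,
\]
so that $z=2B(1-t^2)-\beta$. By the Cauchy--Schwarz inequality,
\[
\int_0^az^{3/2}dx=2\int_0^\tau\frac{z^{3/2}\,dt}{\sqrt{1-t^2}}\le2\sqrt{J_1J_2},
\]
where
\[
J_1=\int_0^\tau z\,dt=\epsilon^2\tau+\frac43B\tau^3,\qquad
J_2=\int_0^\tau\frac{z^2\,dt}{1-t^2}=2B(J_1-\beta\tau)+\frac{\beta^2}{2}\log\frac{1+\tau}{1-\tau}.
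\]
Thus the right side of \eqref{e:dual} is at least $Br-\Gamma$, with
\[
\Gamma=\frac{169}{4800}+B\cos a+\frac1\pi\Big(2\epsilon B(\sin a-a\cos a)-\frac23\epsilon^3a+\frac43\sqrt{J_1J_2}\Big).
\]
Since $Br-\frac9{10}r^2=\frac5{18}\big(B^2-(s-B)^2\big)$, inequality \eqref{e:goal} holds for $s\in[B-d,B+d]$ as soon as $\Gamma\le\frac5{18}(B^2-d^2)$. We evaluate these closed formulas at five points. The values of $J_1$ and $J_2$ are rounded, and the next two columns are bounds.
\[
\begin{array}{ccc|cc|cc|c}
B&a&d&J_1&J_2&\Gamma\le&\frac5{18}(B^2-d^2)\ge&[B-d,B+d]\\ \hline
0.35&2.95&0.11&0.51067&0.39422&0.0297&0.0306&[0.24,0.46]\\
0.54&2.60&0.08&0.69290&0.72201&0.0787&0.0792&[0.46,0.62]\\
0.68&2.45&0.06&0.80263&0.97590&0.1272&0.1274&[0.62,0.74]\\
0.85&2.30&0.11&0.90806&1.26594&0.1958&0.1973&[0.74,0.96]\\
1.40&2.00&0.44&1.15480&2.14777&0.4655&0.4906&[0.96,1.84]
\end{array}
\]
The intervals cover $[1/4,1.8]$, so \eqref{e:goal} holds in all cases.
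\end{proof}

\subsection{General potentials}

The identity \eqref{e:cube} comes from the harmonic function $xy^2-x^3/3$. Cutting this function off along the imaginary axis turns the identity into an inequality for functions which change sign.

\begin{lemma}\label{l:sub}
Let $f\in L^3$ be real with mean zero, and let $m\ge0$ and $c\in\R$. Then
\[
\int(m+f)_+(Hf-c)^2d\alpha\ge\frac13\Big(\int(m+f)_+^3\,d\alpha-m^3\Big).
\]
\end{lemma}

\begin{proof}
The function $U(x+iy)=x_+y^2-\frac13x_+^3$ is continuous on $\C$. Its distributional Laplacian is the non-negative measure $y^2\delta_0(dx)\,dy$, so $U$ is subharmonic. If $f$ is a trigonometric polynomial, then $m+f+i(Hf-c)$ is the restriction to the circle of a polynomial $\Phi$ with $\Phi(0)=m-ic$. Since $U\circ\Phi$ is subharmonic,
\[
\int U(\Phi)\,d\alpha\ge U(m-ic)\ge-\frac{m^3}{3}.
\]
This is the claim. It extends to all $f$ because both sides are continuous on $L^3$.
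\end{proof}

\begin{theorem}\label{t:LSI}
Let $Q$ be a $C^1$ potential with $\mu_Q\ge m\alpha$ for some $m>0$. Let $v$ be the density of $\mu_Q$ and $L=\|v-m\|_2$. Then $LSI(\rho)$ holds with
\[
\rho=\frac{m}{\rho_L^{-1}+8\log\big(1+\frac{3L}{10m}\big)}.
\]
\end{theorem}

\begin{proof}
Let $\mu=u\alpha$ be smooth, and put
\[
f=u-v,\qquad p=(m+f)_+,\qquad q=(m+f)_-,\qquad\delta=\int q\,d\alpha.
\]
Then $p\le u$, $q\le v-m$ and $\int p\,d\alpha=m+\delta$. From \eqref{e:var}, the bound $p\le u$ and Lemma~\ref{l:sub},
\begin{equation}\label{e:key}
I_Q(\mu)\ge\frac13\Big(\int p^3d\alpha-m^3\Big).
\end{equation}
Write $\lambda=2\rho_L<1$. Applying \eqref{e:rhoL} to the probability density $p/(m+\delta)$, we obtain
\[
I_Q(\mu)\ge\lambda(m+\delta)\|p\|_*^2+\frac{(m+\delta)^3-m^3}{3}\ge(m+\delta)\big(\lambda\|p\|_*^2+m\delta\big).
\]
If $\delta=0$, this reads $I_Q(\mu)\ge\lambda m\|f\|_*^2=4\rho_Lm\,D_Q(\mu)$, which is more than we need. If $\delta>0$, Lemma~\ref{l:q} gives $\|q\|_*^2\le4\delta^2\log(L/\delta)$. By the Cauchy--Schwarz inequality,
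\begin{equation}\label{e:cs}
m\|f\|_*^2\le m\big(\|p\|_*+\|q\|_*\big)^2
\le\big(\lambda\|p\|_*^2+m\delta\big)\Big(\frac m\lambda+\frac{\|q\|_*^2}{\delta}\Big)
\le\frac{m/\lambda+4\delta\log(L/\delta)}{m+\delta}\,I_Q(\mu).
\end{equation}
Let $b=\log(1+\frac{3L}{10m})$ and $k=1/\lambda+4b$. Maximizing over $\delta$, and then using $\lambda<1$ and $e^{-5/4}<3/10$, we find
\[
\delta\log\frac L\delta-\frac{k\delta}{4}\le Le^{-1-k/4}\le\frac3{10}Le^{-b}=m(1-e^{-b})\le mb.
\]
This says that the last fraction in \eqref{e:cs} is at most $k$. Hence
\[
D_Q(\mu)=\frac12\|f\|_*^2\le\frac{k}{2m}I_Q(\mu)=\frac1{4\rho}I_Q(\mu).\qedhere
\]
\end{proof}

\begin{remark}\label{r:spike}\normalfont
For fixed $m<1$, the order $1/\log L$ of the constant cannot be improved. Take $v=m+(1-m)\eta_\ell$ and $Q=-\E v$, so that $L$ is of order $\ell^{-1/2}$. Let $\mu$ be a fixed smooth measure vanishing on $[-1,1]$. By \eqref{e:bump} and Lemma~\ref{l:eq}, $I_Q(\mu)$ stays bounded as $\ell\to0$, while $D_Q(\mu)$ is of order $\log(1/\ell)$. Since $\W_2\le2\pi$, the same example shows that a lower bound on the density does not even imply $HWI(0)$.
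\end{remark}

\section{HWI inequality}\label{S:HWI}

\begin{theorem}\label{t:HWI}
We have $7/16\le\rho_H\le\sqrt{2\rho_L}-1/2<\rho_L$. In particular, $HWI(1/2)$ is false for $Q\equiv0$.
\end{theorem}

\begin{proof}
Let $\mu\ne\alpha$ be smooth. Write $A_j=A_j(\mu)$, $I=I_0(\mu)$ and $t=A_1/A_2\ge1$. Since $D_0(\mu)=A_1/2$ and $\W_2^2(\mu,\alpha)=A_2$,
\[
\rho_H=\inf_\mu\Big(\sqrt{I/A_2}-\frac t2\Big).
\]
If $R=I/A_1\le1$, then $\sqrt{Rt}-t/2$ decreases for $t\ge1$, so it is at most $\sqrt R-1/2$. Letting $R\to2\rho_L$ gives the upper bound. It is smaller than $\rho_L$ because $(\sqrt{2\rho_L}-1)^2>0$.

For the lower bound, note that $A_0\ge A_1^2/A_2$, and that $A_0\ge3A_1-2A_2$ because $(n-1)(n-2)\ge0$ for integers $n$. Together with Theorem~\ref{t:Haar} and \eqref{e:cube}, these give
\[
\frac I{A_2}\ge\max\Big\{\frac9{10}t,\ 2t-\frac43,\ \frac23t^2\Big\}.
\]
We compare with the convex function $g(t)=(t/2+7/16)^2$. We have $g(1)<9/10$, $g(40/33)<12/11$ and $g(2)<8/3$. So $g$ lies below the first linear function on $[1,40/33]$ and below the second on $[40/33,2]$. For $t\ge2$ we have $g(t)\le(3t/4)^2\le\frac23t^2$. Hence $I/A_2\ge g(t)$ in all cases.
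\end{proof}

In view of Remark~\ref{r:spike}, an HWI inequality without convexity needs more than a lower bound on the density. A two-sided bound with ratio at most $9/5$ suffices.

\begin{proposition}\label{p:HWI}
Let $Q$ be $C^1$ with $m\alpha\le\mu_Q\le M\alpha$, where $\theta=m/M\ge5/9$. Then $\gamma=\sqrt{\theta^2-\theta^3/3}>1/2$, and $HWI((\gamma-1/2)m)$ holds.
\end{proposition}

\begin{proof}
The function $\theta^2-\theta^3/3$ increases on $[0,1]$ and equals $550/2187>1/4$ at $5/9$. Let $\mu$ be smooth, let $f\ge-M$ be the density of $\mu-\mu_Q$, and write $A_j=A_j(f)$. By \eqref{e:key},
\[
I_Q(\mu)\ge\int\psi(f)\,d\alpha,\qquad\psi(t)=\frac{(m+t)_+^3-m^3}{3}-m^2t.
\]
The ratio $\psi(t)/t^2$ equals $m+t/3$ for $t\ge-m$, and $m^2/|t|-m^3/(3t^2)$ for $t\le-m$. It is increasing and takes the value $M\gamma^2$ at $-M$. Thus $I_Q(\mu)\ge M\gamma^2A_0$, and Proposition~\ref{p:W} gives
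\[
\sqrt{I_Q(\mu)}\,\W_2(\mu,\mu_Q)-D_Q(\mu)\ge\gamma\sqrt{A_0A_2}-\frac{A_1}{2}\ge\Big(\gamma-\frac12\Big)A_1\ge\Big(\gamma-\frac12\Big)m\,\W_2^2(\mu,\mu_Q).\qedhere
\]
\end{proof}

\section{Reversing the hierarchy}\label{S:eq}

\begin{theorem}\label{t:eq}
Let $Q$ be a $C^2$ potential whose equilibrium measure has full support, and let $v$ be its continuous density. The following are equivalent:
\begin{enumerate}
\item $v$ has no zero;
\item $P(\rho)$ holds for some $\rho>0$;
\item $T(\rho)$ holds for some $\rho>0$;
\item $LSI(\rho)$ holds for some $\rho>0$.
\end{enumerate}
\end{theorem}

Since $P(\rho)$ forces full support \cite[Proposition 3]{P}, the implications from (2) to (3) and (4) hold for every $C^2$ potential.

\begin{proof}
Write $\nu=\mu_Q$. If $m=\min v>0$, then (3) and (4) follow from Theorems~\ref{t:T} and~\ref{t:LSI}. As in the proof of \cite[Theorem 4]{P}, we also have $\Var_\nu(\phi')\ge m\Var_\alpha(\phi')\ge m\sum|n||\hat\phi(n)|^2$, which is $P(m/2)$.

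Now suppose that $v$ vanishes somewhere, say at $0$. Let $P_t$ be the Poisson semigroup, with multiplier $e^{-t|n|}$ and kernel $\sinh t/(\cosh t-\cos x)$. From $v=1+\E Q''$ we get $\partial_tP_tv=-P_tQ''$, and so $P_tv(0)\le t\|Q''\|_\infty$. Dividing by $t$ and applying Fatou's lemma gives $\int(1-\cos x)^{-1}d\nu\le\|Q''\|_\infty$. Therefore
\begin{equation}\label{e:zero}
\int_{-\pi}^{\pi}x^{-2}\,\nu(dx)<\infty.
\end{equation}
By \eqref{e:bump}, it follows that $\int(H\eta_\ell)^2d\nu\le C$. Here and below, constants do not depend on $\ell$.

For $\phi=\E\eta_\ell$ we then have $\Var_\nu(\phi')\le C$, while $\sum|n||\hat\phi(n)|^2=\|\eta_\ell\|_*^2\to\infty$ as $\ell\to0$. So (2) fails.

Next consider $\mu=(1-s)\nu+s\eta_\ell\alpha$ with $0<s<1$. Its density is a uniform limit of smooth ones, and $D_Q$, $I_Q$ and $W_2$ are continuous under such limits. We may therefore test the inequalities on $\mu$. For small $\ell$, Lemma~\ref{l:eq} and \eqref{e:bump} give
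\[
C^{-1}s^2\log\frac1\ell\le D_Q(\mu)\le Cs^2\log\frac1\ell,\qquad
I_Q(\mu)\le s^2\int(H\eta_\ell-Q')^2d\mu\le Cs^2\Big(1+\frac s{\ell^2}\Big).
\]
The choice $s=\ell^2$ shows that (4) fails.

Finally, put $\omega(\ell)=\nu([-\ell,\ell])>0$ and choose $s=2\omega(\ell)$. Any coupling of $\mu$ and $\nu$ carries mass at least $\omega(\ell)$ from $[-\ell/2,\ell/2]$ to the complement of $[-\ell,\ell]$. Hence $W_2^2(\mu,\nu)\ge\omega(\ell)\ell^2/4$. If (3) held, there would be $c>0$ with $\omega(\ell)\ge c\ell^2/\log(1/\ell)$ for all small $\ell$. But then
\[
\frac12\int_{-\pi}^{\pi}x^{-2}\,\nu(dx)\ge\int_0^1\frac{\omega(\ell)}{\ell^3}\,d\ell=\infty,
\]
contrary to \eqref{e:zero}.
\end{proof}

For example, $Q=\frac an\cos nx$ with $0\le a\le1$ has equilibrium density $1-a\cos nx$. The three inequalities hold for all $a<1$, with constants independent of $n$, and they fail at $a=1$. The condition $Q''>-1/2$ covers only $a<1/(2n)$.

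\section{The inequalities under convexity assumptions}\label{S:conv}

\begin{theorem}\label{t:conv}
Let $\kappa\ge0$, and recall that $\kappa_c=1/(2\log2)$.
\begin{enumerate}
\item Suppose $\kappa<\kappa_c$ and put $m=1-2\kappa\log2$. Every $C^2$ potential with $Q''\ge-\kappa$ satisfies $T(m/2)$ and $LSI(\rho_\kappa)$, where
\[
\rho_\kappa=\frac{m}{\rho_L^{-1}+8\log\frac{1+m}{2m}}\ge\frac{9m^2}{36-16m}>\frac14-\frac\kappa2.
\]
In particular, if $Q''\ge\rho-1/2$ with $\rho>0$, then $T(\rho)$ holds, and so does the Log-Sobolev inequality with a constant larger than $\rho/2$.
\item If $\kappa\le\kappa_c$, every $C^2$ potential with $Q''\ge-\kappa$ satisfies the Poincar\'e, transportation and Log-Sobolev inequalities with some positive constants. If $\kappa>\kappa_c$, there is a real analytic potential with $Q''\ge-\kappa$ for which all three fail with every positive constant.
\end{enumerate}
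\end{theorem}

\begin{proof}
(1) The two inequalities follow from Proposition~\ref{p:v} and Theorems~\ref{t:T} and~\ref{t:LSI}. The first bound on $\rho_\kappa$ uses $\rho_L^{-1}\le20/9$ and $\log\frac{1+m}{2m}\le\frac{1-m}{2m}$. For the second, note that $\frac14-\frac\kappa2=\frac14-\frac{1-m}{4\log2}\le0.36m-0.11$, and that
\[
9m^2-(36-16m)(0.36m-0.11)=14.76m^2-14.72m+3.96
\]
has negative discriminant. If $Q''\ge\rho-1/2$, then $\kappa=1/2-\rho$ is non-negative because $Q''$ has mean zero, and $m/2=1/2-\kappa\log2\ge\rho$.

(2) For $\kappa\le\kappa_c$, combine Proposition~\ref{p:v} and Theorem~\ref{t:eq}. For $\kappa>\kappa_c$, choose $r\in(0,1)$ with $2\kappa\log(1+r)=1$, and set
\[
v(x)=1-2\kappa\log|1-re^{ix}|=1+\kappa\sum_{n\ne0}\frac{r^{|n|}}{|n|}e^{inx},\qquad Q=-\E v.
\]
Then $v$ is a real analytic probability density which vanishes exactly at $x=\pi$, and $\mu_Q=v\alpha$. The function $Q''+\kappa=\kappa\sum_nr^{|n|}e^{inx}$ is a positive multiple of a Poisson kernel, so $Q''\ge-\kappa$. By Theorem~\ref{t:eq}, all three inequalities fail.
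\end{proof}

\section{Remaining questions}\label{S:open}

We have not determined the exact values of $\rho_L$ and $\rho_H$. We also do not claim that the constants of Theorem~\ref{t:conv} are optimal for $\kappa>0$. In particular, we do not know whether $Q''\ge\rho-1/2$ implies $LSI(2\rho_L\rho)$, which would be the best bound proportional to $\rho$. Finally, the results above do not decide whether $Q''\ge-\kappa$ implies an HWI inequality with a positive constant when $1/2\le\kappa\le\kappa_c$.

\end{document}
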